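\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[]{One Coin Toss Is Enough:\\ Coherent Beliefs under Arbitrary Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A belief distortion that commutes with conditioning on every event is power-weighted. We ask what follows when it commutes only with the information that is actually available. For an arbitrary family of signals on a finite state space, we give a necessary and sufficient condition for power-weighting to be forced. One toss of a coin whose bias differs across states is enough. Hence a continuous, support-preserving revision rule that commutes with Bayes' rule for that coin is itself Bayesian, and one coin also characterizes logarithmic opinion pooling. For an arbitrary family of events we find all coherent distortions: they are nested power-weighted. This proves a conjecture of Chambers, Masatlioglu and Raymond. On an atomless space we again give an exact condition, under which coherence excludes overreaction.
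\end{abstract}

\maketitle

\section{Introduction}

Economists often describe biased beliefs by a distortion function $\phi$, which turns a correct belief $p$ into the belief $\phi(p)$ that guides choice. \citet{cmr}, henceforth CMR, call $\phi$ coherent if it makes no difference whether information arrives before or after the distortion. With at least three states, they show that a continuous, support-preserving and coherent distortion is \emph{power-weighted}:
\begin{equation}\label{eq:pw}
\phi(p)(\omega)\propto\psi(\omega)\,p(\omega)^{\alpha},\qquad \psi>0,\quad\alpha>0.
\end{equation}
This gives a foundation for a functional form that has been standard since \citet{grether}.

The foundation assumes a great deal of information. CMR impose coherence for every event or, in a second theorem, for every Blackwell experiment. But the reasons for wanting coherence concern only news that can arrive. A bookmaker cannot exploit the timing of a signal that does not exist, and a researcher need not worry about it. A laboratory subject sees draws from one urn, and an investor sees a few indicators. When CMR restrict conditioning to events about a signal, many more distortions become coherent, and they leave the description of these as a conjecture.

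This paper determines exactly which information forces power-weighting. We fix any family of signals. For each signal, with likelihood $L$, we require only that some subjective likelihood $g$ make the following diagram commute.
\[
\begin{CD}
p @>{\phi}>> \phi(p)\\
@V{\text{update by }L}VV @VV{\text{update by }g}V\\
p' @>{\phi}>> \phi(p')
\end{CD}
\]

In Section \ref{sec:general} we show that this requirement implies \eqref{eq:pw} if and only if the family has no \emph{loophole}. Roughly, a loophole is a division of the states into two groups, together with odds ratios that no signal comparing the groups can move. The condition is stated in terms of linear equations and inequalities in the log-likelihoods.

In Section \ref{sec:noise} we apply the criterion to noisy information. Any full-support experiment that distinguishes the states closes every loophole, even if it has only two outcomes. Thus one coin toss has the same implications as all experiments together, however many states there are. It follows that a person who processes this coin correctly, and for whom its timing does not matter, must process other evidence as a Bayesian too.

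Section \ref{sec:events} treats information that only rules states out. Here we describe all coherent distortions, whether or not there are loopholes. They are power-weighted at each node of a tree of events, with a separate power at each node. The conjecture of CMR concerns a tree of depth two. We also show that $\lceil\log_2 n\rceil$ yes-or-no questions force \eqref{eq:pw} on $n\ge4$ states, and that fewer do not.

Section \ref{sec:atomless} gives the exact criterion for partitions of an atomless state space. When it holds, the power is at most one. Section \ref{sec:rel} turns to opinion pooling and weighted utility. All proofs are in the Appendix.

\subsection{Related Literature}

The closest work is CMR. Our Theorem \ref{thm:main} keeps the regularity assumptions that their Theorems 1 and 2 place on the distortion of states, and replaces all events or all experiments by an arbitrary family of signals.

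A second literature studies pooling rules that commute with updating, which \citet{madansky} called externally Bayesian. \citet{genest} derives the logarithmic pool from commutation with all likelihoods and a pointwise functional form. \citet{gms} describe the much larger class that arises without such a form. \citet{rhb} and \citet{dietrich} obtain geometric pools from axioms that include continuity and commutation with all events or all likelihoods. \citet{yang} weakens commutation in another way, by imposing it only when the experts agree on the probability of the event. We know of no earlier characterization based on a fixed, limited family of signals. The link between the order of evidence and Bayesian updating is studied by \citet{wagner} and \citet{cripps}.

Several of our tools have well-known sources. The use of overlapping sets to build a tree comes from the theory of separable utility of \citet{gorman}, although we have no utility function to which his theorem could be applied. The resulting formula resembles nested logit \citep{mcfadden}. Mixed differences isolate interactions, as in the Hammersley--Clifford theorem \citep{besag}. The correspondence between limits of posteriors and faces of a polytope is familiar from exponential families \citep{barndorff}. Finally, \citet{ckp} find a similar rigidity in dynamics, where a merely continuous equivalence between certain linear flows restricts their eigenvalues.

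\section{Distortions under Limited Information}\label{sec:general}

Let $\Omega$ be a finite set of at least three states. A \emph{distortion} is a map $\phi:\Delta(\Omega)\to\Delta(\Omega)$. It is \emph{positive} if $\phi(p)$ always has the same support as $p$. As in CMR, continuity means continuity on the whole simplex.

A \emph{signal} is identified with its likelihood, a nonzero vector $L\in\R_+^\Omega$. When $L\cdot p>0$, the Bayesian posterior is
\[
(L*p)(\omega)=\frac{L(\omega)p(\omega)}{L\cdot p}.
\]
An \emph{information structure} is any set $\cL$ of signals. A Blackwell experiment $\sigma:\Omega\to\Delta(\Theta)$, with $\Theta$ finite, contributes the signals $\sigma(\theta|\cdot)$.

\begin{definition}
A distortion is \emph{$\cL$-coherent} if for each $L\in\cL$ there is $g\in\R_+^\Omega$ such that
\[
\phi(L*p)=g*\phi(p)\quad\text{whenever }L\cdot p>0.
\]
The structure $\cL$ is \emph{rigid} if every positive, continuous, $\cL$-coherent distortion is power-weighted.
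\end{definition}

Power-weighted distortions are coherent for every structure, with $g=L^\alpha$. The definition covers both event coherence and Gretherian coherence in CMR. Indeed, positivity forces $g$ and $L$ to have the same support. If $L$ is the indicator of $E$, then a belief with support $E$ shows that $g$ is constant on $E$, so the requirement is $\phi(p(\cdot|E))=\phi(p)(\cdot|E)$. If $L$ comes from an experiment, then $g$ is the distorted likelihood of a Grether update. We place no restriction on how $g$ depends on $L$.

To see how rigidity can fail, take three states and a test that either reveals the state or is inconclusive. Let the inconclusive result have likelihood $(1/8,1/4,1/2)$. This result leaves the ratio $p(1)p(3)/p(2)^2$ unchanged. The decision-maker can therefore inflate state 2 by a factor that depends on this ratio, and the timing of the test will not matter. If the factor equals one at extreme values of the ratio, her distortion is continuous. The next definition generalizes this example.

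Let $C$ be a nonempty proper subset of $\Omega$. A signal \emph{crosses} $C$ if it is positive at some state in $C$ and at some state outside $C$.

\begin{definition}\label{def:loop}
A \emph{loophole} of $\cL$ is a pair $(C,K)$, with $\varnothing\ne C\subsetneq\Omega$, $K\subseteq\Omega$ and $|K|\ge2$, such that:
\begin{enumerate}
\item every $L\in\cL$ that crosses $C$ is strictly positive on $K$;
\item for every $i\in C$ and $j\notin C$ there is $w\in\R^K$, strictly positive on $K\setminus\{i,j\}$, with
\begin{equation}\label{eq:inv}
\sum_{k\in K}w_k=0\quad\text{and}\quad\sum_{k\in K}w_k\log L(k)=0\ \text{ for all $L\in\cL$ that cross $C$.}
\end{equation}
\end{enumerate}
\end{definition}

Equation \eqref{eq:inv} says that no crossing signal changes the generalized odds ratio $\prod_{k\in K}p(k)^{w_k}$. The sign condition says that only $i$ and $j$ may appear in its denominator. In the example, $C=\{2\}$, $K=\Omega$ and $w=(1,-2,1)$.

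\begin{theorem}\label{thm:main}
An information structure is rigid if and only if it has no loophole.
\end{theorem}

A loophole yields a counterexample as above. The substance of the theorem is the converse. Any coherent departure from \eqref{eq:pw}, however complicated, implies that there is also a simple one, which reweights a single event and leaves all likelihoods undistorted.

\section{Noisy Experiments}\label{sec:noise}

An experiment has \emph{full support} if $\sigma(\theta|\omega)>0$ for all $\theta$ and $\omega$. A collection of experiments \emph{identifies the state} if any two states have different signal distributions in at least one of them.

\begin{theorem}\label{thm:noise}
The signals of a collection of full-support experiments form a rigid structure if and only if the collection identifies the state. In particular, let $b:\Omega\to(0,1)$ be one-to-one. A positive and continuous distortion is coherent for the two signals $b$ and $1-b$ if and only if it is power-weighted.
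\end{theorem}

This is unexpected on a count of dimensions. With $n$ states, repeated tosses keep the belief on a two-dimensional surface inside a simplex of dimension $n-1$. Coherence seems to say nothing about how $\phi$ varies from one surface to another.

The surfaces are tied together at the boundary. Order the states by $b$. For two adjacent states there is a frequency of heads that they explain equally well, and better than any other state does. A long sample with about this frequency acts like the news that one of the two is true. Updating on a full-support signal is invertible, so coherence also holds for the removal of a sample, and this isolates the two extreme states. These pairs form a cycle through $\Omega$. In general, the log-likelihood vectors of the states are the vertices of a polytope, and its edges play the same role.

Continuity at the boundary is essential. If $n\ge4$, some ratio $\prod_k p(k)^{w_k}$ is unaffected by the coin, and weights that depend on it give many smooth coherent distortions of full-support beliefs. The theorem shows that, unless they are power-weighted, they have no positive and continuous extension to the simplex.

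The map $\phi$ has a second reading. It may describe how a person revises her belief after some piece of evidence, such as a rumor, that comes with no objective likelihood.

\begin{corollary}\label{cor:bayes}
Let $\sigma$ be one full-support experiment that identifies the state. A positive and continuous revision rule $U:\Delta(\Omega)\to\Delta(\Omega)$ satisfies $U(L*p)=L*U(p)$ for all $p$ and all signals $L$ of $\sigma$ if and only if $U(p)=\psi*p$ for some $\psi\in\R_{++}^\Omega$.
\end{corollary}

So she must treat the rumor as a signal with a fixed likelihood $\psi$, the same at every prior.

\section{Restricted Families of Events}\label{sec:events}

Now let $\cE$ be any family of nonempty events, each identified with its indicator. Two sets \emph{overlap} if they intersect and neither contains the other. A \emph{nest} is a nonempty set that no member of $\cE$ overlaps. Singletons and $\Omega$ are the \emph{trivial} nests. A state $a$ is \emph{tethered} if there is $b\ne a$ such that every member of $\cE$ that contains $a$, other than $\{a\}$, also contains $b$.

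\begin{corollary}\label{cor:events}
A family of events is rigid if and only if it has no nontrivial nest and no tethered state. If $|\Omega|=n\ge4$, the smallest number of yes-or-no questions whose answers form a rigid family is $\lceil\log_2n\rceil$.
\end{corollary}

For example, suppose the state is a list of two or more variables that vary freely and each take at least two values. Coherence with respect to observing one variable at a time then forces power-weighting.

We next describe what happens when rigidity fails. A \emph{hierarchy} is a maximal family of nests no two of which overlap. It contains the trivial nests and is a tree under inclusion. The \emph{children} of a non-singleton member $N$ are the maximal members strictly inside it, and they partition $N$. For a member $C\ne\Omega$, put
\[
C^+=\bigcap\{E\in\cE\cup\{\Omega\}:E\supsetneq C\}.
\]
These are the states that remain possible after any news that leaves all of $C$, and something else, possible.

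\begin{theorem}\label{thm:nested}
Fix any family $\cE$ and any hierarchy for it. A positive and continuous distortion is $\cE$-coherent if and only if, for each non-singleton member $N$ of the hierarchy, there is $\alpha_N>0$ such that, for all full-support $p$,
\begin{equation}\label{eq:nested}
\phi(p)(C|N)\propto\gamma_C\big(p(\cdot|C^+)\big)\,p(C)^{\alpha_N}
\quad\text{over the children $C$ of $N$.}
\end{equation}
Here each $\gamma_C$ is a continuous, strictly positive function of full-support beliefs on $C^+$.
\end{theorem}

We call such distortions \emph{nested power-weighted}. The probability of a state is the product of the factors \eqref{eq:nested} along its branch. Any choice of the powers $\alpha_N$ is possible: with constant weights, for instance, the product is positive and continuous. Thus a coherent decision-maker can underreact to news about a broad category and overreact to news within it, provided that no news cuts across the categories.

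As an application, let beliefs be joint distributions over finitely many states $\omega$ and signal realizations $\theta$. CMR call $\phi$ \emph{strongly signal coherent} if it commutes with conditioning on $\Omega\times S$ for every $S\subseteq\Theta$. Write $p(\theta)$ for the probability of $\theta$, and $p_\theta\in\Delta(\Omega)$ for the posterior after $\theta$. The following description is conjectured in their Remark 1.

\begin{corollary}\label{cor:conj}
Let $|\Theta|\ge3$. A distortion of $\Delta(\Omega\times\Theta)$ is positive, continuous and strongly signal coherent if and only if
\begin{equation}\label{eq:conj}
\phi(p)(\omega,\theta)\propto\gamma_\theta(p_\theta)\,p(\theta)^\alpha\,h_\theta(p_\theta)(\omega)
\end{equation}
for some $\alpha>0$, continuous $\gamma_\theta:\Delta(\Omega)\to\R_{++}$, and positive continuous distortions $h_\theta$ of $\Delta(\Omega)$. Terms with $p(\theta)=0$ are read as zero.
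\end{corollary}

Three realizations are needed. With two, one can replace $p(\theta_1)$ by $p(\theta_1)^2$, give the remaining mass to $\theta_2$, and keep both posteriors. This is strongly signal coherent but is not of the form \eqref{eq:conj}.

For structures that mix noise with exclusion, Theorem \ref{thm:main} decides rigidity, but we do not list all coherent distortions when it fails.

\section{Atomless State Spaces}\label{sec:atomless}

Let $(\Omega,\Sigma,\lambda)$ be an atomless probability space, and identify events that differ by a null set. Beliefs are now densities $f$ with respect to $\lambda$. A distortion is positive if $\{\phi(f)>0\}=\{f>0\}$, and continuity refers to total variation. Let $\cE$ consist of the cells of an arbitrary family of finite measurable partitions. A nest $C$ is \emph{nontrivial} if $0<\lambda(C)<1$.

\begin{theorem}\label{thm:atomless}
The following are equivalent.
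\begin{enumerate}
\item $\cE$ generates $\Sigma$ and has no nontrivial nest.
\item The positive and continuous distortions that commute with conditioning on the members of $\cE$ are exactly the maps $\phi(f)\propto\psi f^\alpha$ with $0<\alpha\le1$, $\psi>0$ and $\psi\in L^{1/(1-\alpha)}(\lambda)$. For $\alpha=1$, this space is $L^\infty(\lambda)$.
\end{enumerate}
\end{theorem}

When $\alpha<1$ we can write $\phi(f)\propto f^\alpha\pi^{1-\alpha}$ for a probability density $\pi$. The decision-maker shrinks the truth geometrically toward a default belief. Overreaction, which is coherent on a finite space, is impossible here.

Condition (1) holds for every generating family of yes-or-no questions. Some question splits any given non-null event into two non-null parts, and a nest that is split must contain both answers. On an interval, for example, it is enough that the decision-maker can learn whether the state exceeds each rational threshold.

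\section{Relationships}\label{sec:rel}

\subsection{Opinion Pooling}

Return to a finite $\Omega$ with at least three states. A \emph{pool} assigns a belief to each profile $(p^1,\dots,p^m)$ of beliefs with a common support. It is positive if the pooled belief has that same support. It is $\cL$-coherent if each $L\in\cL$ has a $g$ with $\phi(L*p^1,\dots,L*p^m)=g*\phi(p^1,\dots,p^m)$ whenever the posteriors exist. It is \emph{geometric} if, on the common support,
\[
\phi(p^1,\dots,p^m)(\omega)\propto\psi(\omega)\prod_{e=1}^m p^e(\omega)^{\alpha_e},
\]
where $\psi>0$ and the $\alpha_e$ are nonnegative and not all zero.

\begin{theorem}\label{thm:pool}
Fix $m\ge1$. Every positive, continuous, $\cL$-coherent pool is geometric if and only if $\cL$ has no loophole.
\end{theorem}

The information required does not depend on the number of experts. Suppose a positive and continuous pool is externally Bayesian, meaning $g=L$, for one coin as in Theorem \ref{thm:noise}. Then it is geometric, and $g\propto L^{\sum_e\alpha_e}$ gives $\sum_e\alpha_e=1$. If it also respects unanimity at one full-support belief, then $\psi$ is constant. This characterizes the logarithmic pool with two likelihood functions and no assumption on functional form.

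\subsection{Weighted Utility}

Let $\phi$ act on the finitely supported lotteries over a nondegenerate compact interval $X$. Theorem 4 of CMR states that if $\phi$ is positive, weakly continuous and commutes with conditioning on all events, then $\phi(p)(x)\propto\psi(x)p(x)$ for a continuous $\psi>0$. Expected utility under such a distortion is the weighted utility of \citet{chew}.

Commutation with all events can be replaced by coherence for one coin with a one-to-one bias $b:X\to(0,1)$. By Theorem \ref{thm:noise}, $\phi$ is then power-weighted on every finite set of at least three prizes. It therefore commutes with all events, and their theorem applies.

\appendix

\section{Proofs}

We work with unnormalized beliefs $z=(z_k)_{k\in I}$, split into finitely many blocks $B_k$. There are two settings.
\begin{itemize}
\item For pools, $I=\Omega$ and $B_k=\{k\}$. The array $z$ is nonzero, and each row $z_k\in\R^m$ is strictly positive or zero. We write $\phi(z)$ for the pool of its normalized columns.
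\item For distortions, $\{B_k\}$ partitions a finite or atomless state space into non-null events. The function $z$ is nonnegative, integrable and nonzero, and $z_k$ is its restriction to $B_k$. We write $\phi(z)$ for the distortion of its normalization.
\end{itemize}
Let $Z^\circ$ be the set of strictly positive $z$. It is a product over blocks, and it is dense in $Z_{ij}=\{z:z_i\ne0,\ z_j\ne0\}$. For positive and continuous $\phi$, the log-odds
\[
D_{ij}(z)=\log\frac{\phi(z)(B_i)}{\phi(z)(B_j)}
\]
are continuous on $Z_{ij}$ and invariant under scalar multiplication of $z$. They satisfy $D_{ij}+D_{jk}=D_{ik}$ on $Z^\circ$. Statements about the blocks on which a function depends always refer to $Z^\circ$.

A \emph{multiplier} $u$ has the same shape as $z$ and is bounded between two positive constants. Put $\Delta_uG(z)=G(uz)-G(z)$, with pointwise multiplication. These operators commute. We call $u$ \emph{local at $k$} if it equals one outside block $k$. Any positive $z_k'$ is a limit of blocks $u_kz_k$, as one sees by truncating $z'_k/z_k$. So a continuous $G$ is independent of $z_k$ if and only if $\Delta_uG=0$ for all $u$ local at $k$. For nonempty $K\subseteq I$, a \emph{$K$-difference} is an operator $\partial=\prod_{k\in K}\Delta_{u^k}$ with each $u^k$ local at $k$.

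\begin{lemma}\label{lem:diff}
Let $\partial$ be a $K$-difference.
\begin{enumerate}
\item If $z\in Z_{ij}$ and $z_k=0$ for some $k\in K$, then $\partial D_{ij}(z)=0$.
\item If $i,j\notin K$ and $\partial D_{ij}$ depends only on $z_K=(z_k)_{k\in K}$, then $\partial D_{ij}=0$.
\item Let $A\subseteq I$ with $|A|\ge2$. Suppose that every difference in two or more blocks annihilates $D_{ab}$, for all $a,b\in A$. Then there are continuous functions $d_a$ with $D_{ab}(z)=d_a(z_a)-d_b(z_b)$ on $Z^\circ$ for all $a,b\in A$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} Part (1) holds because $u^kz=z$. For (2), multiply the blocks in $K$ by $t>0$. By scalar invariance and independence of the other blocks, $\partial D_{ij}$ does not change. Let $t\to0$ and use (1).

For (3), take distinct $a,b\in A$, and let $u$ be local at $k$. By hypothesis $\Delta_uD_{ab}$ depends only on $z_k$. If $k\notin\{a,b\}$, it vanishes by (2). Hence $D_{ab}$ depends only on $(z_a,z_b)$. Taking $k=a$ shows that its increments in $z_a$ do not depend on $z_b$, so it is additively separable. Fix $o\in A$. For $a\ne o$, write $D_{ao}=d_a(z_a)-e_a(z_o)$ with $e_a(1)=0$. If $a,b\ne o$, then $D_{ab}=D_{ao}-D_{bo}$ does not depend on $z_o$, so $e_a=e_b$. Call this common function $d_o$. $\Box$

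\bigskip

\noindent\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:pool}:} Theorem \ref{thm:main} is the case $m=1$ of Theorem \ref{thm:pool}.

\emph{Step 1: a loophole gives a coherent pool that is not geometric.} Let $(C,K)$ be a loophole, and let $W\subseteq\R^K$ be the space of solutions of \eqref{eq:inv}. There are at least two pairs $\{i,j\}$ with $i\in C$ and $j\notin C$, and at most one of them contains $K$. So $W\ne\{0\}$. Choose a continuous, compactly supported function $\beta:W\to\R$ that is not identically zero. If $p$ is strictly positive on $K$, let $y(p)$ be the orthogonal projection of $(\log p(k))_{k\in K}$ onto $W$, and put $h(p)=\beta(y(p))$. Otherwise put $h(p)=0$. Writing $p=p^1$, define
\[
\phi(p^1,\dots,p^m)(\omega)\propto p(\omega)\exp\big(h(p)1_C(\omega)\big).
\]

This pool is positive. It is continuous where $p$ is strictly positive on $K$. Since $h$ is bounded, it is also continuous where $p(C)\in\{0,1\}$. At any other $p$, choose $i\in C$ and $j\notin C$ in the support of $p$, and take $w$ from Definition \ref{def:loop}. Some $k\in K\setminus\{i,j\}$ has $p(k)=0$. If $p'\to p$ with $p'$ strictly positive on $K$, then
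\[
w\cdot y(p')=\sum_{k\in K}w_k\log p'(k)\to-\infty.
\]
So $h$ vanishes near $p$, and $\phi$ is continuous there too.

If $L\in\cL$ crosses $C$, then $h(L*p)=h(p)$ by Definition \ref{def:loop}. If it does not, the exponential factor is constant on the support of $L$. In both cases coherence holds with $g=L$. Finally, for $i\in C$ and $j\notin C$, the function $D_{ij}-\log(p(i)/p(j))=h(p)$ is bounded and nonconstant on $Z^\circ$. For a geometric pool it would be affine in $\log z$.

\smallskip
For the remaining steps, suppose $\cL$ has no loophole, and let $\phi$ be positive, continuous and $\cL$-coherent. We claim that every difference in two or more blocks annihilates $D=(D_{ij})$. Suppose not. Steps 2--4 construct a loophole.

\emph{Step 2: choosing $K$ and $C$.} Take $K$ of maximal size such that $\partial D\ne0$ for some $K$-difference $\partial$. Then $|K|\ge2$. Consider the nonzero families
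\[
G=\Delta_{u_1}\cdots\Delta_{u_r}\partial D,\qquad r\ge0,
\]
where the multipliers are arbitrary. Each has the following properties.
\begin{enumerate}
\item[(a)] $G_{ij}$ is continuous on $Z_{ij}$ and scalar invariant, and $G_{ij}+G_{jk}=G_{ik}$ on $Z^\circ$.
\item[(b)] $G$ depends only on $z_K$.
\item[(c)] $G_{ij}(z)=0$ if $z\in Z_{ij}$ and $z_k=0$ for some $k\in K$.
\item[(d)] $G_{ij}(Lz)=G_{ij}(z)$ if $L\in\cL$ and $L(i)L(j)>0$.
\end{enumerate}
Here $Lz$ multiplies row $k$ by $L(k)$. Property (b) follows from the maximality of $K$, and (c) from Lemma \ref{lem:diff}(1). For (d), coherence gives $D_{ij}(Lz)=D_{ij}(z)+\log(g(i)/g(j))$, and $\partial$ removes the constant.

Among these families, choose $G$ with the largest number of identically zero entries. By (a), the relation $G_{ij}=0$ is an equivalence relation on $\Omega$. It has at least two classes. Let $C$ be one of them.

\emph{Step 3: every crossing signal preserves all of $G$.} Let $L\in\cL$ be positive at $i\in C$ and at $j\notin C$. If $L(k)=0$ for some $k\in K$, then (c) and (d) give $G_{ij}=0$, which is false. This proves the first condition of Definition \ref{def:loop}.

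Let $u$ multiply row $k$ by $L(k)$ for $k\in K$, and leave the other rows alone. For $z\in Z^\circ$, the point $Lz$ is a limit of points of $Z^\circ$ that agree with $uz$ on $K$. By (a), (b) and (d),
\[
G_{ij}(uz)=G_{ij}(Lz)=G_{ij}(z).
\]
So $\Delta_uG$ has all the zero entries of $G$, and its entry $ij$ is zero as well. By the choice of $G$, we must have $\Delta_uG=0$.

Let $\Gamma\subseteq\R^K$ be the additive group generated by the constant vectors and the vectors $(\log L(k))_{k\in K}$ of crossing signals. For every $\eta\in\Gamma$, multiplying each row $k\in K$ by $e^{\eta_k}$ leaves $G$ unchanged. For constant vectors this follows from (a) and (b), and we have just shown it for the other generators.

\emph{Step 4: the sign condition.} Let $V$ be the linear span of $\Gamma$, so that $V^\perp$ is the solution space of \eqref{eq:inv}. Fix any $i\in C$ and $j\notin C$. Suppose $V^\perp$ misses the open convex cone
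\[
\{w\in\R^K:w_k>0\text{ for all }k\in K\setminus\{i,j\}\}.
\]
By the separating hyperplane theorem, there is a nonzero $v\in V$ with $v\cdot w\le0$ on this cone. Thus $v\le0$, and $v_k=0$ for $k\in K\cap\{i,j\}$.

Write $v=\sum_sa_s\eta^s$, a finite sum with $\eta^s\in\Gamma$, and put $v^n=\sum_s\lfloor na_s\rfloor\eta^s\in\Gamma$. The sequence $v^n-nv$ is bounded, so it converges along a subsequence. Given $z\in Z^\circ$, multiply each row $k\in K$ by $e^{v^n_k}$. Along the subsequence these arrays converge to some $z^*$. Its zero rows are exactly those $k\in K$ with $v_k<0$. There is at least one such row, and $z^*\in Z_{ij}$. By Step 3, continuity and (c),
\[
G_{ij}(z)=G_{ij}(z^*)=0.
\]
This contradicts $G_{ij}\ne0$. Hence the second condition of Definition \ref{def:loop} holds too, and $(C,K)$ is a loophole. The claim follows.

\emph{Step 5: the functional form.} By Lemma \ref{lem:diff}(3), $D_{ij}=d_i(z_i)-d_j(z_j)$. Rescaling the columns by $t\in\R^m_{++}$ does not change $D$. So $d_i(tz_i)-d_i(z_i)$ equals a number $c(t)$ that depends on neither $i$ nor $z_i$. The function $c$ is continuous and satisfies $c(tt')=c(t)+c(t')$. Hence $c(t)=\sum_e\alpha_e\log t_e$, and
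\[
d_i(z_i)=d_i(1)+\sum_e\alpha_e\log z_i^e.
\]
Positivity and continuity give $D_{ij}\to-\infty$ as $z_i\to0$ with the other rows fixed. Taking $z_i^e=\exp(-nb_e)$ and $n\to\infty$ shows that $\alpha\cdot b>0$ for every $b\in\R^m_{++}$. So $\alpha\ge0$ and $\alpha\ne0$. Thus $\phi$ is geometric on $Z^\circ$, with $\psi(i)=e^{d_i(1)}$, and by continuity it is geometric everywhere. $\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:noise}:} If distinct states $a,a'$ have the same likelihoods, then $(\{a\},\{a,a'\})$ is a loophole, with $w_a=-1$ and $w_{a'}=1$.

Conversely, choose finitely many experiments $\sigma_s$ from the collection that identify the state. Put $y_k=(\sigma_s(\theta|k))_{s,\theta}$ and $x_k=\log y_k$. For $l\ne k$, the number $y_k\cdot(x_k-x_l)$ is a sum of Kullback--Leibler divergences, at least one of which is positive. So the $x_k$ are distinct, and each is a vertex of their convex hull $P$.

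Suppose $(C,K)$ is a loophole. Every signal crosses $C$, so each solution $w$ of \eqref{eq:inv} satisfies $\sum_{k\in K}w_kF(x_k)=0$ for all affine functions $F$. We find $i\in C$, $j\notin C$ and an affine $F$ such that $K\setminus\{i,j\}$ is nonempty, $F(x_k)<0$ on this set, and $F(x_k)=0$ on $K\cap\{i,j\}$. This contradicts the sign condition for $(i,j)$.

If $K\ne\Omega$, choose the pair with one member outside $K$. Let $F$ vanish at the vertex of the other member and be negative at all other vertices. If $K=\Omega$, use the fact that the graph formed by the vertices and edges of a polytope is connected \citep{balinski}. Some edge of $P$ joins $x_i$ to $x_j$ with $i\in C$ and $j\notin C$. Let $F$ vanish on that edge and be negative at all other vertices. The set $K\setminus\{i,j\}$ is nonempty in the first case because $|K|\ge2$, and in the second because $|\Omega|\ge3$. Theorem \ref{thm:main} completes the proof. $\Box$

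\bigskip

\noindent\textbf{Proof of Corollary \ref{cor:bayes}:} By Theorem \ref{thm:noise}, $U$ is power-weighted, so $U(L*p)=L^\alpha*U(p)$. Hence $L^\alpha\propto L$ for each signal of $\sigma$. One of these signals is nonconstant, so $\alpha=1$. The converse is immediate. $\Box$

\bigskip

\noindent\textbf{Proof of Corollary \ref{cor:events}:} For indicators that are positive on $K$, equation \eqref{eq:inv} reduces to $\sum_kw_k=0$. The sign condition for $(i,j)$ can then be met exactly when $K$ contains $i$ or $j$. It can be met for all pairs exactly when $K$ contains $C$ or its complement. By symmetry, a loophole exists if and only if there is a pair with $C\subseteq K$ and $|K|\ge2$ such that every event crossing $C$ contains $K$. If $|C|\ge2$, such a $K$ exists exactly when $C$ is a nest. If $C=\{a\}$, it exists exactly when $a$ is tethered.

Fewer than $\lceil\log_2n\rceil$ questions leave two states with identical answers, and these are tethered. For the upper bound, give the states distinct binary codes of length $\lceil\log_2n\rceil$, including two pairs of complementary codes, and ask for each digit. Every answer contains at least two states and any two states are separated, so no state is tethered. A nest with two or more states meets both answers to some question. It therefore contains both, and equals $\Omega$. $\Box$

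\bigskip

The remaining proofs use the second setting. Write $B_H=\bigcup_{k\in H}B_k$.

\begin{lemma}\label{lem:block}
Let $|I|\ge3$. Let $\cH$ be a family of subsets of $I$, each with at least two elements, such that every $S\subseteq I$ with $1<|S|<|I|$ is overlapped by a member of $\cH$. Put $K_i=\bigcap\{H\in\cH:i\in H\}$. Suppose $\phi$ is positive, continuous and commutes with conditioning on $B_H$ for all $H\in\cH$. Then there are $\alpha>0$ and continuous functions $d_i$, with $d_i$ depending only on $z_{K_i}$, such that on $Z^\circ$
\[
D_{ij}=d_i-d_j\qquad\text{and}\qquad d_i(tz)=d_i(z)+\alpha\log t\quad(t>0).
\]
\end{lemma}

\noindent\textbf{Proof:} Every $i$ lies in a member of $\cH$, because $I\setminus\{i\}$ is overlapped. If $i,j\in H\in\cH$, then $D_{ij}$ depends only on $z_H$. In particular, if $j\in K_i$, then $D_{ij}$ depends only on $z_{K_i}$.

Let $A=\{a:K_a=\{a\}\}$. Each $K_i$ contains an element $a(i)$ of $A$. To see this, note that $j\in K_i$ implies $K_j\subseteq K_i$, and choose $j\in K_i$ with $K_j$ minimal. If $K_j$ contained some $j'\ne j$, then $K_{j'}=K_j$. Every member of $\cH$ would contain both or neither of $j$ and $j'$, so $\{j,j'\}$ would not be overlapped.

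We claim that every difference in two or more blocks annihilates $D_{ab}$ for $a,b\in A$. Otherwise take a $K$-difference $\partial$ that does not, with $|K|\ge2$ maximal. Then $\partial D_{ab}$ depends only on $z_K$ for all $a,b\in A$. Let $J=\{i:K\not\subseteq K_i\}$, which contains $A$. For $i\in J$ we have $\partial D_{i,a(i)}=0$. So for $i,j\in J$, the function $\partial D_{ij}=\partial D_{a(i),a(j)}$ depends only on $z_K$.

The equivalence relation $\partial D_{ij}=0$ on $J$ has at least two classes. By Lemma \ref{lem:diff}(2), $J\setminus K$ lies in one class. Hence some class $S$ is contained in $K$, and $S\ne I$. Let $H\in\cH$ contain some $i\in S$ and some $j\notin S$. If $j\in J$, then $\partial D_{ij}\ne0$ forces $K\subseteq H$. If $j\notin J$, then $K\subseteq K_j\subseteq H$. In either case $S\subseteq K\subseteq H$. So no member of $\cH$ overlaps $S$, and $S$ is a singleton $\{i\}$. But then every member of $\cH$ that contains $i$ contains $K$. This contradicts $i\in J$ and proves the claim.

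If $|A|\ge2$, Lemma \ref{lem:diff}(3) gives functions $d_a(z_a)$ for $a\in A$. As in Step 5 above, scalar invariance gives $d_a(tz_a)=d_a(z_a)+\alpha\log t$ with a common $\alpha$. Letting $t\to0$ on one block gives $\alpha>0$. If $A=\{a\}$, let $d_a$ be the logarithm of the total mass of $z_a$, and let $\alpha=1$. In both cases, put $d_i=D_{i,a(i)}+d_{a(i)}$ for $i\notin A$. $\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:nested}:} Suppose $\phi$ is $\cE$-coherent. By conditioning repeatedly, it also commutes with nonempty intersections of members of $\cE$. Fix $N$, with children $(B_i)_{i\in I}$. Since $N$ and its children are nests, a member of $\cE$ that meets two children either contains $N$ or is a union of children. A member that strictly contains a child also has one of these two forms.

If $|I|=2$, then $B_1^+=B_2^+\supseteq N$. So $\phi(p)(B_i|N)$ depends only on $p(\cdot|B_i^+)$. Take $\alpha_N=1$ and $\gamma_{B_i}(r)=\phi(r)(B_i|N)/r(B_i|N)$.

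If $|I|\ge3$, let $\cH=\{H\subseteq I:|H|\ge2,\ B_H\in\cE\}$. For $1<|S|<|I|$, the set $B_S$ is not a nest, since otherwise it could be added to the hierarchy. An event that overlaps it has the form $B_H$ with $H\in\cH$. So Lemma \ref{lem:block} applies to the restriction of $\phi$ to $\Delta(N)$. As each $i$ lies in a member of $\cH$, we have $B_i^+=B_{K_i}$.

Join two indices if they lie in a common member of $\cH$. A connected component has at least two elements and is not overlapped, so it is all of $I$. Adding log-odds along a path shows that, for full-support $p\in\Delta(\Omega)$, the distorted odds between any two children are the same at $p$ as at $p(\cdot|N)$. Thus \eqref{eq:nested} holds with $\alpha_N=\alpha$ and $\gamma_{B_i}(r)=e^{d_i(r)}/r(B_i)^\alpha$.

Conversely, assume \eqref{eq:nested}. Positivity gives coherence for singletons, so let $E\in\cE$ have at least two states. Let $N$ be the smallest member of the hierarchy that contains $E$. Then $E$ is a union of two or more children of $N$. Every member $C$ of the hierarchy strictly inside $E$ has $C^+\subseteq E$. Multiplying along branches shows that, for full-support $p$, the belief $\phi(p)(\cdot|E)$ depends only on $p(\cdot|E)$. Hold $p(\cdot|E)$ fixed and let $p(E)\to1$. Continuity and positivity give $\phi(p)(\cdot|E)=\phi(p(\cdot|E))$. By continuity this extends to all $p$ with $p(E)>0$. $\Box$

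\bigskip

\noindent\textbf{Proof of Corollary \ref{cor:conj}:} The map \eqref{eq:conj} is positive and strongly signal coherent. It is continuous because $\alpha>0$ and each $\gamma_\theta$ is bounded between positive constants.

Conversely, apply Lemma \ref{lem:block} to the blocks $\Omega\times\{\theta\}$, with $\cH$ consisting of all subsets of $\Theta$ with at least two elements. Then $K_\theta=\{\theta\}$. Hold the other blocks fixed and strictly positive, and take $\theta'\ne\theta$. The identity $d_\theta=D_{\theta\theta'}+d_{\theta'}$ extends $d_\theta$ continuously to all nonzero $z_\theta$. Let $\gamma_\theta=e^{d_\theta}$ on $\Delta(\Omega)$, and let $h_\theta$ be the restriction of $\phi$ to beliefs concentrated on $\Omega\times\{\theta\}$. The lemma and coherence for single realizations give \eqref{eq:conj} for full-support $p$. Both sides are continuous, so it holds for all $p$. $\Box$

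\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:atomless}:} The maps in (2) are positive and commute with every event. They are well defined and continuous by H\"older's inequality and the bound $|x^\alpha-y^\alpha|\le|x-y|^\alpha$.

Assume (1). Let $\phi$ be positive, continuous and coherent for $\cE$, and put $\psi=\phi(1)$. Fix a finite set $\cP_0$ of the given partitions whose common refinement $\Pi$ has at least three cells. Every nonempty proper union of cells of $\Pi$ is overlapped by a member of $\cE$. There are finitely many such unions, so we can enlarge $\cP_0$ to a finite set $\cP_1$ whose cells overlap them all.

Regard the cells of the common refinement of $\cP_1$ as a finite state space, in which the cells of the partitions in $\cP_1$ can be learned. Choose a hierarchy for it, and let $(B_i)_{i\in I}$ be the children of the root. No $B_i$ is a union of cells of $\Pi$, since those unions are overlapped. A nest that meets two cells of a partition in $\cP_0$ is a union of cells of that partition. Hence each $B_i$ lies within one cell of $\Pi$. It follows that $|I|\ge3$, and that every cell of a partition in $\cP_0$ is a union of at least two blocks.

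Define $\cH$ as in the proof of Theorem \ref{thm:nested}. Lemma \ref{lem:block} applies, and by the last observation each $B_{K_i}$ lies within one cell of $\Pi$. Let $u$ be a strictly positive $\Pi$-measurable density, and let $u_i$ be its value on $B_{K_i}$. Since $B_{K_i}$ is a finite intersection of members of $\cE$, coherence gives $\phi(u)(\cdot|B_i)=\phi(1)(\cdot|B_i)$. The lemma gives $d_i(u)=d_i(1)+\alpha\log u_i$. Together these show that
\begin{equation}\label{eq:simple}
\phi(u)\propto\psi u^\alpha.
\end{equation}
One nonconstant $u$ determines $\alpha$, so $\alpha$ does not change when $\cP_0$ is enlarged. Thus \eqref{eq:simple} holds, with a single $\alpha>0$, for all strictly positive simple densities over the algebra generated by $\cE$. These are dense in the set of densities, because $\cE$ generates $\Sigma$.

Given any density $f$, choose such $u_n$ with $u_n\to f$ and $\phi(u_n)\to\phi(f)$, both in $L^1$ and almost everywhere. Evaluating on $\{f>0\}$ shows that the normalizing constants in \eqref{eq:simple} have a finite positive limit. So $\phi(f)\propto\psi f^\alpha$. In particular, $\psi f^\alpha$ is integrable for every nonnegative integrable $f$.

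Suppose $\alpha>1$. For small $\varepsilon>0$, choose disjoint events $A_n\subseteq\{\psi\ge\varepsilon\}$ with $\lambda(A_n)=\varepsilon2^{-n}$, $n\ge1$. Then $f=\sum_n\lambda(A_n)^{-1/\alpha}1_{A_n}$ is integrable but $\psi f^\alpha$ is not. Hence $\alpha\le1$. Now $\psi h$ is integrable for every $h\in L^{1/\alpha}$. The uniform boundedness principle, applied to the functionals $h\mapsto\int\min(\psi,n)h\,d\lambda$, gives $\psi\in L^{1/(1-\alpha)}$. This proves (2).

Now suppose (1) fails. We first find a $\sigma$-algebra $\cG$, an event $C\in\cG$ with $0<\lambda(C)<1$, and an event $A\subseteq C$ with $0<\lambda(A|\cG)<1$ on $C$.
\begin{itemize}
\item If there is a nontrivial nest $C$, let $\cG$ be generated by $C$, and take any $A\subseteq C$ with $0<\lambda(A)<\lambda(C)$.
\item Otherwise $\cE$ generates some $\cG\ne\Sigma$. This $\cG$ is atomless, since a non-null proper subset of an atom would be a nontrivial nest. Take $A'\notin\cG$. Choose $C\in\cG$ inside $\{0<\lambda(A'|\cG)<1\}$ with $0<\lambda(C)<1$, and put $A=A'\cap C$.
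\end{itemize}
Define
\[
\phi(f)\propto f\,(1+R_f),\qquad R_f=\frac{\mathbb E_\lambda[f1_A|\cG]}{\mathbb E_\lambda[f|\cG]}\in[0,1],
\]
with $0/0=0$. This map is positive. If $f_n\to f$ in $L^1$, then $R_{f_n}\to R_f$ in measure on $\{f>0\}$, so it is continuous.

It also commutes with every $E\in\cE$. In the second case, $E\in\cG$, so conditioning on $E$ leaves $R_f$ unchanged on $E$. In the first case, either $E\supseteq C$ and $R_f$ is again unchanged, or $E$ lies inside $C$ or its complement, where the factor $1+R_f$ is constant.

Finally, take $f=1$ and the event $A\cup(\Omega\setminus C)$. Conditioning first gives $A$ the weight $2$ relative to $\Omega\setminus C$. Distorting first gives it the weight $1+\lambda(A|\cG)<2$. So $\phi$ does not commute with every event, and (2) fails. $\Box$

\end{document}
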